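\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sb}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}

\title{Continued fractions with Fuchsian branches: duality, Farey words and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continued fraction algorithms attached to a polygonal tiling of the hyperbolic plane which is invariant under an arbitrary lattice of $PSL(2,\mathbb{R})$. We show that every expanding algorithm is dual to a piecewise contraction, whose attractor governs matching.

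As a consequence, matching and Serret's theorem hold outside a set of Hausdorff dimension zero which depends only on the tiling. When one discontinuity moves and the others are generic, the bifurcation set is, near all but countably many of its points, a copy of the set of external angles of the main cardioid of the Mandelbrot set. Near these points the entropy is either Lipschitz, or strictly monotone with infinite derivative.

Finally, for the Calta--Kraaikamp--Schmidt continued fractions of every triangle group $(m,n,\infty)$, we determine the bifurcation set and prove that the entropy is unimodal.
\end{abstract}

\maketitle

\section{Introduction}

The continued fraction expansion of a real number records a walk towards that number through the modular tiling of the hyperbolic plane, and other rules for walking give other expansions. Katok and Ugarcovici \cite{KU1} introduced a two-parameter family of such rules, whose most delicate members are the maps
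$$K_\alpha(x)=-1/x \bmod 1,\qquad x\in[\alpha-1,\alpha).$$
Their dynamics depends on \emph{matching}, that is, on whether the orbits of the two endpoints merge. Carminati, Isola and Tiozzo \cite{CIT} proved that matching holds outside a Cantor set of Hausdorff dimension zero, whose gaps are labelled by Farey words. They showed that Minkowski's function carries this set onto the external angles of the main cardioid of the Mandelbrot set, and that the entropy is monotone across it without being differentiable on it.

Those proofs are computations with regular continued fractions, and give no reason to expect the same picture for other groups. Yet Calta, Kraaikamp and Schmidt \cite{CKS1} found that a single tree of words describes matching for all the triangle groups $(3,n,\infty)$. In \cite{CKS2} they ask which families have matching intervals of full measure, and they expect their tree to govern all the groups $(m,n,\infty)$. We shall see that the picture of \cite{CIT} belongs to every lattice, cocompact or not, and that it has a geometric cause.

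Let $\Gamma<PSL(2,\mathbb{R})$ be a lattice acting on the disk, whose boundary $\Sb$ is oriented counterclockwise. Fix a locally finite, $\Gamma$-invariant, edge-to-edge tiling by convex finite-sided polygons, with finitely many orbits of tiles, whose ideal vertices are cusps. Choose equivariantly a point $o_Q$ inside each tile $Q$.

An \emph{algorithm} assigns equivariantly to each corner $(Q,v)$ a \emph{cut} $a(Q,v)\in\Sb$, so that the cuts of a tile are distinct and in the same cyclic order as its vertices. The side of $Q$ which runs counterclockwise from $v$ to $w$ receives the arc $[a(Q,v),a(Q,w))$. Given $x\in\Sb$, every tile points across the side whose arc contains $x$, and by following these arrows we obtain the \emph{$x$-path} of a tile. If the tiles are the translates of a fundamental polygon $P$, the paths are the itineraries of the boundary map $f(x)=g^{-1}x$, where $gP$ is the tile to which $P$ points. We call the algorithm \emph{expanding} if, for some $R$, the following holds.

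\begin{itemize}
\item[(E)] For every tile $Q$ and every $x$ which is not a cusp, the $x$-path of $Q$ repeats no tile, and each edge it crosses is at distance less than $R$ from the geodesic ray $[o_Q,x)$.
\end{itemize}

This is the geometric form of the usual expansion hypothesis (see section \ref{S:dual}). It holds for the generalized Bowen--Series maps of \cite{KU2}, and for $K_\alpha$, which comes from the standard modular triangle with cuts $\alpha-1,\alpha,\infty$.

A cut $a=a(Q,v)$ \emph{matches} if the $a$-path of $Q$ and the limit of its $x$-paths as $x\uparrow a$ eventually coincide. This is the strong cycle property of \cite{KU1}. A point of $\Sb$ is \emph{regular} if its stabilizer in $\Gamma$ is trivial; only countably many points are not.

\begin{theorem}\label{T:dim}
There is a $\Gamma$-invariant set $\Z\subset\Sb$ of Hausdorff dimension zero, depending only on $\Gamma$ and on the tiling, such that for every expanding algorithm:
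\begin{enumerate}
\item if $x\notin\Z$, then the $x$-paths of any two tiles eventually coincide;
\item every cut outside $\Z$ matches.
\end{enumerate}
\end{theorem}

Part (1) is Serret's theorem: the $f$-orbits of $x$ and $gx$ meet for every $g\in\Gamma$. Note that $\Z$ does not depend on the algorithm. So in any one-parameter family, a cut which moves with nonzero speed matches outside a set of parameters of dimension zero, whatever the other cuts do.

\subsection{Universality of the main cardioid}
Choose a finite vertex $v_0$ and one or more consecutive corners at $v_0$. Set their cuts equal to a parameter $\alpha$, extend by equivariance, and keep all other cuts at finite vertices fixed and outside $\Z$. If, for $\alpha$ in an open arc, this gives expanding algorithms with locally uniform $R$, we speak of a \emph{one-cut family}. The maps $K_\alpha$ are an example. The \emph{bifurcation set} $\EE$ consists of the parameters for which the cut $\alpha$ does not match.

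With $\sigma$ the shift and $\le$ the lexicographic order, put
$$\CC:=\{s\in\{0,1\}^{\mathbb N}:\ 0s\le\sigma^js\le 1s\ \text{ for all } j\ge0\}.$$
These are the binary expansions of the angles of the rays landing on the main cardioid, and the gaps of $\CC$ are labelled by Farey words (\cite{BS}; \cite[section 2]{CIT}). Suppose that $H_0,H_1\in\Gamma$ map a closed arc $W$ into itself, with $H_0W$ to the left of $H_1W$. Their \emph{coding map} is
$$\psi(s):=\bigcap_k H_{s_1}\cdots H_{s_k}W,$$
and the intersection is a point in all the cases below. For $H_0y=y/(y+1)$ and $H_1y=y+1$, this is essentially the inverse of Minkowski's function.

\begin{theorem}\label{T:cardioid}
In a one-cut family, let $c\in\EE$ be regular. There are an arc $W$ around $c$ and elements $H_0,H_1\in\Gamma$, contracting $W$ onto disjoint subarcs, such that a regular $\alpha$ close to $c$ lies in $\EE$ if and only if it lies in $\psi(\CC)$.
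\end{theorem}

Let $F$ be the map obtained by running the algorithm until a compact edge has been crossed. It is $f$ when $\Gamma$ is cocompact, and it corresponds to $K_\alpha$ in the modular example. We write $h(\alpha)$ for the almost sure value of $\lim\frac1n\log|(F^n)'(x)|$, which by Rohlin's formula is the metric entropy of $F$.

\begin{theorem}\label{T:entropy}
In a one-cut family, let $c\in\EE$ be regular. Then either
\begin{enumerate}
\item $h$ is strictly monotone in a neighbourhood of $c$, and $h'(c)=\pm\infty$; or
\item $h$ is Lipschitz in a neighbourhood of $c$.
\end{enumerate}
\end{theorem}

\subsection{Behaviour for triangle groups}
For the families of \cite{CKS1} we obtain global results. Let $m,n\ge3$, $\mu=2\cos\frac\pi m$, $\nu=2\cos\frac\pi n$ and $\tau=\mu+\nu$. The maps
$$\bA x=x+\tau,\qquad \bB x=-\nu-1/x,\qquad \bC x=\bA\bB x=\mu-1/x$$
generate the triangle group $(m,n,\infty)$. For $r\in(0,\tau)$ put $\ell=r-\tau$, and define $T_r:[\ell,r]\to[\ell,r)$ by $T_r(x)=\bA^k\bC^lx$. Here $l\ge1$ is least with $\bC^lx\notin[\ell,r)$, and $k$ brings the point back to $[\ell,r)$. The list
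$$\bC^{m-1}\bB,\ \bC^{m-2}\bB,\ \dots,\ \bC\bB,\ \bC\bB^2,\ \dots,\ \bC\bB^{n-1}$$
has $m+n-4$ pairs of consecutive terms. Let $\psi_i$ be the coding map of the $i$-th pair, with $W=[0,\infty]$.

\begin{theorem}\label{T:triangle}
For all $m,n\ge3$ the following hold.
\begin{enumerate}
\item For regular $r$, the $T_r$-orbits of $\ell$ and $r$ fail to meet if and only if $r=\psi_i(0s)$ for some $i$ and some $s\in\CC$. These parameters form a set of Hausdorff dimension zero.
\item There is an explicit $r_*$ such that the entropy of $T_r$ is non-decreasing on $(0,r_*]$ and non-increasing on $[r_*,\tau)$. It has infinite derivative at every regular parameter without matching.
\end{enumerate}
\end{theorem}

Previously, matching had been described and shown to have full measure for $m=3$ \cite{CKS1}, and in that case the entropy was known to be continuous \cite{CKS2}.

\subsection{The method and earlier work}
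For fixed $x$, the arrows form a spanning forest on the set of tiles. The edges which no arrow crosses form a dual forest, and we shall see that it is generated by a piecewise M\"obius \emph{contraction} with the same cuts. Two paths fail to merge exactly when an infinite dual path runs between them. Matching intervals are thus mode-locking intervals of a contraction, and this is why Farey words appear.

The duality of planar spanning trees is classical \cite{KPW}. So is the appearance of Farey words for two contractions \cite{GGT}, and a circle map with a plateau was used in \cite{BCK} to study matching for quadratic $\beta$-transformations. Our covering argument starts from the fact that the attractor of a piecewise contraction lies in the closure of the orbits of its discontinuities \cite{CCG}; for small exceptional sets in families of affine contractions see \cite{NPR,Ga}. The set $\Z$ is an analogue of the Birman--Series set \cite{BiS}. For the entropy we combine the matching index of \cite{NN} with the geodesic flow, in the manner of \cite{Ar}. The cycle property for particular polygons and ranges of cuts was proved in \cite{KU2,AKU}.

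\subsection*{Structure of the paper}
In section \ref{S:dual} we construct the dual map, and in section \ref{S:dim} we prove Theorem \ref{T:dim}. Sections \ref{S:farey} and \ref{S:entropy} contain the proofs of Theorems \ref{T:cardioid} and \ref{T:entropy}, and section \ref{S:triangle} treats triangle groups. Two technical lemmas are proved in the appendix.

\section{Algorithms and their duals}\label{S:dual}

Let $\mathcal A_R$ be the set of algorithms which satisfy (E) with a given $R$. In sections \ref{S:dual} and \ref{S:dim}, constants depend only on the tiling and on $R$. We use two facts throughout:
\begin{itemize}
\item only finitely many tiles have Euclidean diameter above a given positive number;
\item there are $O(t+1)$ finite vertices, and $O(t+1)$ compact edges, within a fixed distance of a geodesic segment of length $t$.
\end{itemize}

Suppose $x$ is not a cusp. By (E) and convexity, the $x$-path of $Q$ is traced by a curve from $o_Q$ to $x$ which avoids the vertices, crosses only the edges of the path, and stays in the $R$-neighbourhood of $[o_Q,x)$. In particular, each point of that ray is within $R$ of a tile of the path. Any given arrow is constant on a right neighbourhood of $x$, so statements about finitely many arrows extend to cusps.

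To check (E) for the examples of the introduction, send $x$ to $\infty$ in the upper half plane. Since $F$ is uniformly expanding, the heights of the successive compact edges crossed grow geometrically. The Euclidean distance of each of them from the previous one is at most a constant times its height, so they stay in a cone around the vertical ray. For $K_\alpha$, the other edges crossed lie between two consecutive compact ones around a cusp, so they too come near the ray.

\subsection{Free edges}
Let $e$ be an edge from $v$ to $w$, with the tile $Q$ on its left and $Q'$ on its right. The arcs which $Q$ and $Q'$ assign to $e$ are disjoint, since otherwise a path would bounce between the two tiles. Their complement consists of the possibly empty arcs
$$B(v,e):=[a(Q',v),a(Q,v)),\qquad B(w,e):=[a(Q,w),a(Q',w)).$$
If $x\in B(v,e)$, we say that $e$ is \emph{free} and direct it from $v$ to $w$. Thus, for each $x$, every edge is either crossed by an arrow or free. A \emph{dual path} is a directed path of free edges.

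The compact free edges contain no cycle, because paths could not escape from inside it. At a finite vertex $v$, the arcs $B(v,e)$ follow one another around the circle. They are not all empty: otherwise the cuts at $v$ would coincide, and for $x$ just after this point the tiles at $v$ would form a cycle of arrows. So at least one free edge leaves $v$. Hence every dual path is simple, and can be continued forever or up to an ideal vertex.

Now let $e$ be free, with $x$ not a cusp. Join the curves of $Q$ and $Q'$ by an arc of bounded length from $o_Q$ to $o_{Q'}$ across $e$. This gives a loop through $x$, contained in the closed $R_1$-neighbourhood $\mathcal N_e$ of $[o_Q,x)$ for some constant $R_1$. Let $\omega_e$ be its winding number, as a function on the vertices. It has the following properties:
\begin{itemize}
\item it vanishes outside the convex set $\mathcal N_e$, in particular at ideal vertices;
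\item it is constant along free edges other than $e$;
\item its values at the two ends of $e$ differ by one.
\end{itemize}
The next lemma, proved in the appendix, says that dual paths run away from $x$.

\begin{lemma}\label{L:head}
The function $\omega_e$ vanishes at the head of $e$.
\end{lemma}

\begin{proposition}\label{P:dual}
There is a constant $R_2$ such that:
\begin{enumerate}
\item if a dual path runs from $v$ to a finite vertex $w$, then $v$ is within $R_2$ of $[w,x)$;
\item exactly one free edge leaves each finite vertex, and none leaves an ideal vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $x$ is not a cusp. By Lemma \ref{L:head}, $\omega_e\neq0$ at the tail of each free edge $e$, so the tail is finite. Taking for $e$ the last edge of the path, we get (1).

Suppose that two free edges $e\ne e'$ leave $v$. A maximal dual path beginning with $e'$ avoids $e$, so $\omega_e\ne0$ along it. It is therefore infinite and tends to $x$ inside $\mathcal N_e$, which contradicts (1).
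\end{proof}

In particular, the cuts at an ideal vertex coincide. They are then fixed by a parabolic element, so they equal the vertex itself.

\subsection{The dual map}
The group acts freely on the pairs $(v,x)$ with $v$ a finite vertex and $x\in\Sb$. The quotient $X$ is a finite union of circles, each carrying the visual metric of its vertex. We define the \emph{dual map} by
$$D[v,x]:=[w,x]$$
if the free edge leaving $v$ ends at a finite vertex $w$; otherwise $D$ is undefined. It is right continuous, and it is increasing and M\"obius between the finitely many points $[v,a(Q,v)]$, which we call its \emph{breaks}.

\begin{lemma}\label{L:contract}
There are $C$ and $\lambda<1$ such that $|(D^n)'|\le C\lambda^n$. Dual paths made of compact edges are uniform quasi-geodesics.
\end{lemma}

\begin{proof}
Let $w_0\to\dots\to w_n$ be a dual path. The derivative is $e^{-d}$, where $d$ is the amount by which $w_0$ is closer to $x$ than $w_n$, as measured by the Busemann function. By Proposition \ref{P:dual}(1), each $w_i$ is within $R_2$ of $[w_n,x)$, and $w_0$ is within $R_2$ of $[w_i,x)$. So these $n+1$ distinct vertices lie near a segment of length $d+2R_2$. Hence $d\ge n/C-C$, which proves both claims.
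\end{proof}

Let $U(v,x)$ be the tree of all vertices from which a dual path leads to $v$. It is infinite exactly when $[v,x]$ has an infinite \emph{past}, by which we mean an infinite backward orbit.

\begin{lemma}\label{L:criterion}
Let $e$ be a free edge with tail $v$, and suppose $x$ is not a cusp. The $x$-paths of the two tiles adjacent to $e$ merge if and only if $U(v,x)$ is finite.
\end{lemma}

\begin{proof}
If the paths merge, then $\omega_e$ is the winding number of a compact loop, so it vanishes at all but finitely many vertices. It does not vanish on $U(v,x)$, which is therefore finite.

Conversely, $e$ is the only free edge joining $U(v,x)$ to its complement. If the tree is finite, we can walk around it from one side of $e$ to the other. This gives a chain of tiles in which consecutive tiles are joined by an arrow. Since exactly one arrow leaves each tile, the paths of the two end tiles merge inside the chain.
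\end{proof}

\section{The exceptional set}\label{S:dim}

For $\V\subset\mathcal A_R$, let $Z^T_\V(v)$ be the set of points $x$, other than cusps, such that for some algorithm in $\V$ the tree $U(v,x)$ contains a vertex at distance at least $T$ from $v$. Let $N_\V(T)\ge1$ be the least number such that each $Z^T_\V(v)$ is covered by that many arcs of length $e^{-T}$, as seen from $v$.

The distance between two algorithms will be the largest difference, as seen from $v$, between the endpoints or the lengths of their arcs $B(v,e)$. With this distance $\mathcal A_R$ is totally bounded.

\begin{lemma}\label{L:cover}
There is a constant $C$ such that:
\begin{enumerate}
\item $N_\V(T+T')\le C\,N_\V(T)\,N_\V(T')$;
\item if $T\ge1$ and $\V$ has diameter at most $e^{-T}$, then $N_\V(T)\le CT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be an arc of a cover of $Z^T_\V(v)$, and let $x\in I\cap Z^{T+T'}_\V(v)$. The dual path from the distant vertex to $v$ follows $[v,x)$ by bounded steps. So it contains a vertex $w$ with $d(v,w)\le T$ which is at bounded distance from the point of $[v,x)$ at time $T$. Then $x\in Z^{T'}_\V(w)$. Given $I$, there are boundedly many possible $w$, and on $I$ the metric of $v$ is at most $Ce^{-T}$ times that of $w$. Covering each $Z^{T'}_\V(w)$ proves the claim.

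(2) Fix $\mathbf a\in\V$. Let $x\in Z^T_\V(v)$, and let $w_0\to\dots\to w_n=v$ be a dual path for $x$ and some algorithm in $\V$, on which $w_0$ is the only vertex at distance at least $T$ from $v$. Then $n\le CT$.

Suppose first that this is also a dual path for $\mathbf a$. Move $x$ counterclockwise to the next cut $x'$ of $\mathbf a$ at one of the vertices $w_j$, $j<n$. The path stays dual along the way. By Proposition \ref{P:dual}(1), the arc swept lies in the shadow of a ball of radius $R_2$ about $w_0$, so it has length at most $Ce^{-T}$ as seen from $v$.

Otherwise, let $i$ be the last index for which $w_i\to w_{i+1}$ is not the choice of $\mathbf a$. As seen from $w_i$, the point $x$ is within $Ce^{-T}$ of a cut of $\mathbf a$ at $w_i$. Move $x$ towards that cut, stopping at the first cut $x'$ of $\mathbf a$ at a vertex $w_j$ with $i\le j<n$. By Lemma \ref{L:contract}, the arc swept again has length at most $Ce^{-T}$ as seen from $v$.

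In both cases $[v,x']$ is a one-sided image of $[w_{j+1},x']$ under at most $n$ iterates of the dual map of $\mathbf a$. Here $x'$ is a cut of $\mathbf a$ at a neighbour of $w_{j+1}$, so there are boundedly many possible starting points in $X$. Hence there are at most $CT$ possible points $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}]
If $\V$ has diameter at most $e^{-T_0}$, Lemma \ref{L:cover} gives
$$\limsup_{T\to\infty}\frac{\log N_\V(T)}{T}\le\frac{\log(C^2T_0)}{T_0}.$$
Finitely many such sets cover $\mathcal A_R$, and $T_0$ is arbitrary. Therefore $N_{\mathcal A_R}(T)=e^{o(T)}$, and the compact set
$$Z_R(v):=\bigcap_{T}\overline{Z^T_{\mathcal A_R}(v)}$$
has box dimension zero. Let $\Z$ be the union of the non-regular points and of the sets $Z_R(v)$, over all integers $R$ and all finite vertices $v$. It has Hausdorff dimension zero.

If $x\notin\Z$, every tree $U(v,x)$ is finite. By Lemma \ref{L:criterion} the paths of any two adjacent tiles merge, and (1) follows.

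Let $a\notin\Z$ be a cut of $Q$. As $a$ is regular, only finitely many tiles have a cut at $a$. The limit of the $x$-paths of $Q$ as $x\uparrow a$ repeats no tile, so it eventually leaves these tiles and becomes an $a$-path. Thus (2) follows from (1).
\end{proof}

\section{Matching intervals and Farey words}\label{S:farey}

Fix a one-cut family, restricted to an arc of parameters on which $R$ is uniform. Let $Q_1,\dots,Q_k$ be the tiles of the moving corners at $v_0$, in counterclockwise order. Let $e_-$ be the edge at $v_0$ before $Q_1$, let $e_+$ be the one after $Q_k$, and let $Q_-$, $Q_+$ be the tiles beyond them. We identify points $y$ close to $\alpha$ with $[v_0,y]\in X$. The dual map $D_\alpha$ has one moving break, namely $\alpha$, and its other breaks are fixed.

Suppose that $\alpha$ is regular and not in the $\Gamma$-orbit of a fixed cut. Then only the tiles $Q_i$ have a cut at $\alpha$. For $x=\alpha$ the edge $e_+$ is free, and the arrows are
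$$Q_k\to\dots\to Q_1\to Q_-.$$
For $x$ just to the left of $\alpha$ the edge $e_-$ is free, and the arrows are
$$Q_1\to\dots\to Q_k\to Q_+.$$
We call this change a \emph{flip}. The paths of $Q_\pm$ avoid the $Q_i$, since otherwise one of the two configurations would contain a cycle. Applying Lemma \ref{L:criterion} to $e_+$, we get
\begin{equation}\label{eq:past}
\text{a regular $\alpha$ lies in $\EE$}\iff\text{$\alpha$ has an infinite past under $D_\alpha$.}
\end{equation}
The regular parameters which we excluded lie outside $\Z$, so for them both sides are false.

The fixed cuts lie outside $\Z$. Hence there are $\epsilon_1>0$ and $L_1$ such that, for all $\alpha$, no point within $\epsilon_1$ of a fixed break has a past of length $L_1$.

\begin{lemma}\label{L:return}
For each $\epsilon>0$ there is $L$ with the following property. If $L$ consecutive points of an orbit of $D_\alpha$ are at distance at least $\epsilon$ from all breaks, then no later point of the orbit is a break.
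\end{lemma}

\begin{proof}
With the constants of Lemma \ref{L:contract}, take $\epsilon'<\epsilon/C$ and $n$ with $C\lambda^n<1/2$. If $L$ is large, two of the points, $y_i$ and $y_j$ with $j\ge i+n$, are within $\epsilon'/2$ of each other. The arc of radius $\epsilon'$ about $y_i$ is then mapped into itself in $j-i$ steps, without meeting a break.
\end{proof}

For $H_0,H_1$ and $W$ as in the introduction, and $\alpha\in W$, define $\Phi_\alpha:W\to W$ by
$$\Phi_\alpha(y):=\begin{cases}H_0y&\text{if }y\ge\alpha,\\ H_1y&\text{if }y<\alpha.\end{cases}$$

\begin{lemma}\label{L:symbolic}
A regular $\alpha$ has an infinite past under $\Phi_\alpha$ if and only if $\alpha\in\psi(\CC)$.
\end{lemma}

\begin{proof}
The map $\psi$ is monotone. It can only identify eventually constant sequences, and eventually periodic sequences code non-regular points. An infinite past must be of the form $\psi(\sigma^js)$, $j\ge1$, where $\alpha=\psi(s)$. It is a past exactly when $s_j=0$ implies $\sigma^js\ge s$, and $s_j=1$ implies $\sigma^js<s$. For non-periodic $s$, this says that $0s\le\sigma^{j-1}s\le1s$ for all $j\ge1$.
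\end{proof}

We now show that the dual map can always be renormalized to such a map.

\begin{proposition}\label{P:renorm}
Let $c\in\EE$ be regular. There are $\epsilon>0$ and $H_0,H_1\in\Gamma$ such that the following hold, where $W=[c-2\epsilon,c+2\epsilon]$ and $\alpha\in V=(c-\epsilon/2,c+\epsilon/2)$.
\begin{enumerate}
\item The maps $H_0,H_1$ contract $W$ onto disjoint arcs in its interior, with $H_0W$ on the left.
\item The orbit of $y\in W$ under $D_\alpha$ reaches $\Phi_\alpha(y)$ along one of two fixed paths of edges, called \emph{blocks}, without visiting $V$ in between. The blocks begin with $e_+$ and $e_-$, and after its first edge each block is a dual path for every $y\in W$.
\item The point $\alpha$ has an infinite past under $D_\alpha$ if and only if it has one under $\Phi_\alpha$.
\item Both one-sided orbits of $c$ under $D_c$ accumulate at $c$ and never return to it exactly.
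\end{enumerate}
\end{proposition}

\begin{proof}
Let $y_1,y_2,\dots$ be a past of $c$, and let $c_j^\pm$, $j\ge1$, be the one-sided limits of $D_c^j$ at $c$. None of these points equals $c$, because $c$ is regular and dual paths are simple. The $y_n$ keep away from the fixed breaks, so by Lemma \ref{L:return} they accumulate at $c$.

\emph{Step 1.} Suppose they accumulate from the right. Then each $c_j^+$ is a limit of points $D_c^jy_n$. So it is defined, and it is at distance at least $\epsilon_1$ from the fixed breaks. If $y_n$ is just to the right of $c$, the images of the arc $[c,y_n]$ have length at most $C|y_n-c|$ until one of them contains $c$ again, and this happens within $n$ steps. Hence the $c_j^+$ accumulate at $c$.

Given a small $\epsilon$, let $q\ge1$ be the first index with $|c_q^+-c|\le\epsilon$. Apply to the whole arc $W$ the first $q$ branches used by the right orbit of $c$. By Lemma \ref{L:contract}, the $j$-th image has length at most $C\lambda^j\epsilon$, as long as no break has been met after the start. This is less than $\epsilon/100$ for $j\ge j_0$, where $j_0$ does not depend on $\epsilon$. If $\epsilon$ is small, then $q>j_0$ and the images with $1\le j<j_0$ are far from all breaks.

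So the images with $1\le j<q$ avoid $V$ and the fixed breaks. The $q$-th image is $H_0W$, for an element $H_0\in\Gamma$ which contracts $W$ into the $\epsilon/100$-neighbourhood of $c_q^+$. This gives the first block. In the same way, accumulation from the left gives an index $p$, an element $H_1$ and the second block.

\emph{Step 2.} The $y_n$ accumulate from both sides. Otherwise we may suppose that none of them lies in the left half of $W$. Starting from $y_n\in W$ with $n$ large, we then reach $c$ by applying $H_0$ many times. So $c$ is the fixed point of $H_0$, contrary to regularity. This proves (2) and (4).

By (2), a point of $W$ whose orbit hits $\alpha$ does so at an iterate of $\Phi_\alpha$. By Lemma \ref{L:return}, an infinite past of $\alpha$ visits $W$ infinitely often. This proves (3).

\emph{Step 3.} Decrease $\epsilon$ to the larger of $|c_q^+-c|$ and $|c_p^--c|$, which changes neither $p$ nor $q$. By (3), one of the arcs $H_iW$ contains $c$. The other is within $\epsilon/100$ of a point at distance $\epsilon$ from $c$, so the two arcs are disjoint. If $H_1W$ were on the left, the arc which does not contain $c$ would be mapped into itself by $\Phi_c$. The past of $c$ would then lie in the other arc and use only one of the $H_i$. This $H_i$ would fix $c$, a contradiction.
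\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cardioid}]
Combine \eqref{eq:past}, Proposition \ref{P:renorm} and Lemma \ref{L:symbolic}.
\end{proof}

\section{Entropy}\label{S:entropy}

\subsection{Counting steps}
Fix a tile $P$, put $o=o_P$, and let $\Q$ be the set of tiles which meet the ball of radius $R+2$ about $o$. Let $O$ be a small arc around a point outside $\Z$. For $x\in O$ and all algorithms in $\mathcal A_R$, the trees $U(v,x)$ at the finite vertices of $\Q$ have bounded size. By the proof of Lemma \ref{L:criterion}, the $x$-paths of all tiles of $\Q$ merge inside a fixed finite set $\Q'$ of tiles. We shrink $O$ so that it stays away from the ideal vertices of $\Q'$.

Let $\gamma$ be a geodesic from $u$ to $x$. Call a time $t$ \emph{good} if $d(\gamma(t),go)<1$ and $x\in gO$ for some $g\in\Gamma$. An $x$-path which starts near $\gamma$, long before a good time, visits $g\Q$. So all such paths merge in $g\Q'$.

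By the ergodicity of the geodesic flow, almost every $\gamma$ has good times tending to $\pm\infty$. The paths started at good times tending to $-\infty$ therefore converge to a bi-infinite path. It depends equivariantly on $\gamma$, and it eventually coincides with every $x$-path. Apply Birkhoff's theorem to the number of its compact edges which project to $\gamma[0,t]$. We obtain a number $\varrho$ such that, for almost every $x$, every $x$-path crosses $\varrho t+o(t)$ compact edges within distance $t$ of its start.

If $\varrho>0$, the $n$-th of these edges is at distance $n/\varrho+o(n)$. By (E), this distance is $\log|(F^n)'(x)|+O(1)$. Hence
$$h(\alpha)=1/\varrho(\alpha).$$

If the $x$-paths of $Q$ and $Q'$ merge, let $n(Q,Q')$ be the number of compact edges crossed by the first path before the merger, minus the number crossed by the second.

Let $\beta$ lie outside $\Z$ and outside the orbits of the fixed cuts. Take $x=\beta$, and let the parameter increase through $\beta$. A path which visits one of the $Q_i$ is diverted by the flip, and later rejoins its old course. The resulting change $\Delta$ in its number of compact edges is the \emph{index} of the flip. It depends only on $\beta$ and on the first $Q_i$ visited, and $\Delta=n(Q_+,Q_k)+O(1)$.

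Let $\kappa(w)$ be the number of compact edges at $w$ which are crossed counterclockwise around $w$, minus the number crossed clockwise. Walking around the tree, as in Lemma \ref{L:criterion}, we find
\begin{equation}\label{eq:index}
n(Q_+,Q_k)=\sum_{w\in U(v_0,\beta)}\kappa(w).
\end{equation}

Given $\alpha<\alpha'$, a tile $Q$ and a geodesic $\gamma$ ending at $x$, call $g\in\Gamma$ \emph{active} if $\beta=g^{-1}x$ lies in $(\alpha,\alpha')$ and, for the parameter $\beta$, the $\beta$-path of $g^{-1}Q$ visits one of the $Q_i$. Each active $g$ has an index $\Delta_g$. The following lemma is proved in the appendix.

\begin{lemma}\label{L:compare}
Suppose that $e_-$ and $e_+$ are compact. For almost every $\gamma$ there is $t_0$ such that, as $t\to\infty$ through good times,
$$\varrho(\alpha')-\varrho(\alpha)=\lim\frac1t\sum\Delta_g ,$$
where the sum runs over the active $g$ with $d(o_Q,gv_0)\le t-t_0$. For large $t$ the sum has at most $C(\alpha'-\alpha)t$ terms.
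\end{lemma}

\subsection{Sturmian lines}
Fix a regular $c\in\EE$, keep the notation of Proposition \ref{P:renorm}, and write $c=\psi(s)$. Constants may now depend on $c$.

Let $\Sigma$ be the set of bi-infinite sequences all of whose right tails lie between $0s$ and $1s$. Since $s\in\CC$ is not eventually periodic, $\Sigma$ is the Sturmian shift generated by $s$ \cite{BS,AG}. That is, it is minimal, it has $n+1$ words of length $n$, and the frequency of $1$ in its long words tends uniformly to an irrational number $\theta$.

For $\xi\in\Sigma$, the points $\psi(\xi_{i+1}\xi_{i+2}\cdots)$, with $i$ decreasing, form an orbit of $\Phi_c$, provided either branch is allowed at $c$. Concatenating the corresponding blocks gives a bi-infinite path of edges. We call these paths and their translates \emph{lines}. Every finite piece of a line occurs in the past of $c$, so lines are simple and uniformly quasi-geodesic. A line comes from a point $x\in\Z$, its \emph{source}. It is a dual path for $x$ and the parameter $c$, except possibly at a vertex with a cut at $x$.

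\begin{lemma}\label{L:parallel}
Two lines with the same source, or with the same forward endpoint, have common vertices arbitrarily close to that point.
\end{lemma}

\begin{proof}
Otherwise the lines are disjoint near that end, and stay at bounded distance from each other. Translating by $\Gamma$ and passing to a limit, we get two disjoint lines with the same pair of endpoints.

Consider the set of $\xi\in\Sigma$ whose line has on its left a disjoint line with the same endpoints. This set is non-empty, closed and shift-invariant, so it is all of $\Sigma$. Iterating, we find infinitely many disjoint lines in a bounded neighbourhood of one geodesic, which is impossible.
\end{proof}

\begin{lemma}\label{L:barrier}
There is a closed arc $I$ of positive length, not containing $c$, such that for all $\alpha\le x$ close to $c$, the $x$-path of every tile close enough to $I$ crosses $e_-$.
\end{lemma}

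\begin{proof}
The two one-sided orbits of $c$ give the forward halves of two lines, with endpoints $u^\pm\ne c$. Suppose that $u^+=u^-$. By Lemma \ref{L:parallel} the two halves meet beyond $v_0$, and from there on they coincide. At a later visit to $V$, both are at the end of a block, by Proposition \ref{P:renorm}(2). So a point of $W$ has two codes of the forms $w0s$ and $w'1s$, with $w,w'$ finite words. This is impossible, as $\psi$ is injective and $s$ is not eventually periodic.

Let $I$ lie strictly inside the arc between $u^-$ and $u^+$ which does not contain $c$. For $\alpha\le x$ close to $c$, the dual paths from the two ends of $e_-$ are infinite, by Proposition \ref{P:renorm}(2). They follow the two half-lines for a long time, so they end close to $u^\pm$. Together with $e_-$, they separate the tiles near $I$ from $x$, and $e_-$ is the only edge of this barrier that can be crossed.
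\end{proof}

\begin{lemma}\label{L:index}
As $\beta\to c$, the indices $\Delta$ are bounded, or they tend to $+\infty$, or they tend to $-\infty$.
\end{lemma}

\begin{proof}
The map $\Phi_\beta$ is injective, so $\beta$ has a unique maximal past under it. Let $\xi_1\cdots\xi_N$ be its word, and call the corresponding dual path the \emph{spine} of $U(v_0,\beta)$. As $\beta\to c$ we have $N\to\infty$. Moreover, any bi-infinite limit of subwords whose distance from both ends tends to infinity lies in $\Sigma$.

A point of the tree which lies in $W$ belongs to the spine, by Proposition \ref{P:renorm}(2). By Lemma \ref{L:return}, there is therefore a constant $L$ such that the whole tree lies within $L$ steps of the spine.

We claim that, for some $L'$ and for $\beta$ close to $c$, the state of the compact edges within $L+1$ steps of a spine vertex $w$ is determined, up to $\Gamma$, by the position of $w$ in its block and by the $2L'+1$ letters around it. Here we disregard boundedly many blocks at each end.

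Suppose the claim is false. After translating, we get two sequences of spines through the same vertex $w$ which converge to the same line, while the states of some fixed edge differ. The source $x$ of the line must then be a cut, for the parameter $c$, at an end $w'$ of this edge, and the two sequences lie on opposite sides of the corresponding cuts. Since $x\in\Z$, it is a moving cut. So $(w',x)$ is a translate of $(v_0,c)$, and $w'$ is the only vertex with a cut at $x$.

The past of $(w',x)$ is half of a line with source $x$. By Lemma \ref{L:parallel} it meets our line, which must then follow it up to $w'$. So, far along the two sequences, both spines pass through $w'$ and leave it by the same edge. They therefore lie on the same side of the cut, a contradiction.

By the claim and \eqref{eq:index}, there is an integer-valued function $\phi$ such that
$$\Delta=\sum_i\phi(\xi_{i-L'},\dots,\xi_{i+L'})+O(1),$$
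where only words of $\Sigma$ occur in the sum. Consider the graph whose vertices and edges are the words of $\Sigma$ of lengths $2L'$ and $2L'+1$. It is connected and has one more edge than vertices, so its first cohomology has dimension two. The constant function and the central letter are independent in cohomology, because $\theta$ is irrational. Hence there are rational numbers $A,B$ such that
$$\Delta=AN+B(\xi_1+\dots+\xi_N)+O(1).$$
If $A=B=0$, the indices are bounded. Otherwise $\Delta/N\to A+B\theta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:entropy}]
The edges $e_\pm$ are compact, since they begin the blocks. By Lemma \ref{L:barrier}, $\varrho$ is bounded below near $c$. It is also bounded above, so it is enough to prove the theorem with $\varrho$ in place of $h$.

Let $\alpha<\alpha'$ be close to $c$, and let $\gamma$ be a generic geodesic from $u$ to $x$. By Lemma \ref{L:barrier}, every $g$ far enough along $\gamma$ with $g^{-1}u\in I$ and $g^{-1}x\in(\alpha,\alpha')$ is active. These conditions define a set of geodesics whose Liouville measure is comparable to $\alpha'-\alpha$. By Birkhoff's theorem, the number of terms in Lemma \ref{L:compare} is thus comparable to $(\alpha'-\alpha)t$ from below as well as from above.

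If the indices are bounded, it follows that $\varrho$ is Lipschitz. If they tend to $\pm\infty$, the quotients $(\varrho(\alpha')-\varrho(\alpha))/(\alpha'-\alpha)$ tend to $\pm\infty$ as $\alpha,\alpha'\to c$. By Lemma \ref{L:index} there is no other case.
\end{proof}

\section{Triangle groups}\label{S:triangle}

\subsection{The algorithm and its dual}
Let $z$ be the fixed point of $\bB$ in the upper half plane, so that $\bC z=\bA z$. The plane is tiled by the translates of the triangle $P$ with vertices $z,\bA z,\infty$ and of the regular $m$-gon $M$ with vertices $\bC^iz$. These two tiles share the edge $e_0=[z,\bA z]$. We put
$$a(P,z)=a(M,z)=\ell,\qquad a(P,\bA z)=r,\qquad a(P,\infty)=\infty.$$

Then $P$ points across $e_0$ for $x\in[\ell,r)$. The $m$-gon $M$ does so for $x$ in the arc $[\bC\ell,\ell)$ through $\infty$, which is a fundamental domain for $\langle\bC\rangle$. The two arcs are disjoint: we have $r<\bC\ell$, because $(r-\mu)(\tau-r)\le\nu^2/4<1$.

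Since $\bC$ moves points clockwise, the images of a point of $[\ell,r]$ stay in $[\ell,r)$ until they fall in $[\bC\ell,\ell)$. So $T_r$ describes the passage from one entrance into an $m$-gon to the next. The two paths of $P$ at the cut $\ell$ follow the orbits of $\ell$ and $r$. For regular $r$, these orbits meet exactly when the cut matches.

Non-compact edges are never free. The edge $e_0$ is free for $x\in[r,\bC\ell)$, and it is then directed from $\bA z$ to $z$. Thus $X=\Sb/\langle\bB\rangle$, and $D$ applies $\bA$ to the representative in the fundamental domain $[\ell,\bB\ell)$.

The arcs $\bB^j(0,\infty)$, $1\le j<n$, fill the negative axis from left to right. The arcs $\bC^i(-\infty,0)$, $1\le i<m$, fill the positive axis from right to left. We use $[0,\infty)$ as a model of $X$, and write $\ell=\bB^jc$ with $c\ge0$. Then
\begin{equation}\label{eq:D}
D(y)=\begin{cases}\bC\bB^{j-1}y&\text{if }y\ge c,\\ \bC\bB^{j}y&\text{if }y<c,\end{cases}\qquad\quad r=D(c).
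\end{equation}
The map $D$ is injective, with image $[r,\bC\ell)$. Note that $j\ge2$ exactly when $r\ge\mu$.

\begin{lemma}
These algorithms are expanding, locally uniformly in $r$.
\end{lemma}

\begin{proof}
Apart from boundedly many steps at its ends, an orbit of $D$ is obtained by applying maps $\bC^i\bB^{i'}$ with $1\le i<m$ and $1\le i'<n$. These send $(0,\infty)$ onto proper subarcs, so they contract the metric $dy/y$, uniformly on $[r,\bC\ell]$. Thus $D$ is eventually contracting. With $x$ sent to $\infty$, heights decrease geometrically along dual paths. So these paths converge to points other than $x$, and they satisfy Proposition \ref{P:dual}(1). In particular there is no cycle of arrows, since it would trap a dual path.

Let $x$ not be a cusp. The finite vertices and the $m$-gons are the nodes of a tree, in which the triangles at any given cusp run along a line. Call the node of this line which is nearest to $x$ its \emph{top}. Normalize so that the path is about to leave the cusp $\infty$ by entering $M$, that is, $x\in[\ell,r)$. If $x<0$, the path leaves $M$ through $\bC^{-1}e_0$. If $x>\mu$, it leaves through $\bC e_0$. We obtain the following table.
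$$\begin{array}{c|cccc}
x\in&(-\tau,-\nu)&(-\nu,0)&(0,\mu)&(\mu,\tau)\\ \hline
\text{top}&\bA^{-1}M&z&M&\bA z\\
\text{a node of the next line}&z&z&M&\bA z
\end{array}$$
So the top moves along the ray to $x$, except that it may step back from an $m$-gon to one of its vertices, from which it cannot step back again. The $m$-gons visited therefore stay at bounded distance from a ray to $x$ in the tree. As they are distinct, they converge to $x$.

Finally, let $e$ be an edge crossed by the $x$-path of $Q$. Together with the dual paths from its finite ends, $e$ forms a curve which the path crosses exactly once. So the ray $[o_Q,x)$ meets this curve. By Proposition \ref{P:dual}(1), it passes within a bounded distance of $e$.
\end{proof}

We thus have a one-cut family with parameter $\ell$, in which
$$v_0=z,\qquad (Q_1,Q_2,Q_3)=(M,P,\bA^{-1}P),\qquad Q_-=\bC^{-1}P,\qquad Q_+=\bA^{-1}M.$$

\begin{proof}[Proof of Theorem \ref{T:triangle}(1)]
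The maps $\psi_i$ are well defined, because the translates of the geodesic from $0$ to $\infty$ form a locally finite family. By \eqref{eq:past}, we must decide when $c$, or equivalently $r$, has an infinite past.

If $j\ge2$, then $D=\Phi_c$ for the pair $(\bC\bB^{j-1},\bC\bB^j)$, and $r=H_0c$. So Lemma \ref{L:symbolic} applies.

If $j=1$, then $D=\bC$ on $[c,\infty)$. The first return map to $(0,c)$ therefore sends $y$ to the point of the $\langle\bC\rangle$-orbit of $\bB y$ which lies in $[r,c)$. Write $c=\bC^ic'$ with $c'<0$. Since $r=\bC^{i+1}c'$ is positive, we have $1\le i\le m-2$. The point $r$ can have a preimage under the return map only if $c'=\bB c''$ with $c''>0$. In that case the return map is the restriction of $\Phi_{c''}$ for the pair $(\bC^{i+1}\bB,\bC^i\bB)$, and $r=H_0c''$. The image of $\Phi_{c''}$ lies in $[r,c)$, so the restriction has the same infinite pasts. Lemma \ref{L:symbolic} applies again.

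These two cases give exactly the $m+n-4$ pairs of the statement. The dimension is zero by Theorem \ref{T:dim}.
\end{proof}

\subsection{Monotonicity}
\begin{proof}[Proof of Theorem \ref{T:triangle}(2)]
A path changes cusp only by crossing an $m$-gon, so $\varrho>0$. Each step of $T_r$ crosses two compact edges, so its entropy is $2/\varrho$. We now count only entrances into $m$-gons. This halves the indices, and \eqref{eq:index} remains valid with $\kappa$ counting entrances.

Put $\delta=n(Q_+,Q_-)$. The index is $\delta$ for a path which reaches the $Q_i$ at a triangle, and $\delta+1$ for one which reaches them at $M$. By Lemma \ref{L:compare}, it suffices to find $r_*$ such that $\delta<0$ for generic $r<r_*$ and $\delta\ge0$ for generic $r>r_*$.

Let $y_0=c,y_1,\dots,y_{q-1}$ be the maximal past of $c$. Only its last point lies outside $[r,\bC\ell)$. Put $\xi_i=0$ if $y_i\ge c$, and $\xi_i=1$ otherwise. At $y\in X$, the value of $\kappa$ is the number of points of $\langle\bB\rangle y$ in $[\ell-\tau,\ell)$, minus the number in $[\ell,r)$. For $y=y_i$, exactly $j-1+\xi_i$ of the $n-1$ negative points of this orbit lie below $\ell$, and only $\bB y_i$ can lie below $\ell-\tau$. Since $n(Q_+,Q_3)=\delta-1$, formula \eqref{eq:index} gives
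$$\delta=1+\sum_{i=0}^{q-1}(\kappa_0+2\xi_i-\chi_i),\qquad \kappa_0:=2j-n-1,$$
where $\chi_i\in\{0,1,2\}$ counts how many of the inequalities $y_i<r$ and $y_i<\bC^{-1}\ell$ hold. If $j\ge2$, then $\bC^{-1}\ell<1/\mu\le\mu\le r$, so only the last $\chi_i$ can be nonzero.

\emph{Case $\kappa_0\le-2$.} This includes $j=1$. No term is positive and the first is at most $-2$, so $\delta<0$.

\emph{Case $\kappa_0\ge0$.} If $q\ge2$, then $c\ge r$, so $\chi_{q-1}>0$ forces $\xi_{q-1}=1$. All terms are then non-negative. If $q=1$, then $\delta=1+\kappa_0-\chi_0$. So $\delta<0$ exactly when $\kappa_0=0$ and $c<\bC^{-1}\ell$.

\emph{Case $\kappa_0=-1$.} Here
$$\delta=\sum_{i=1}^{q-1}(2\xi_i-1)-\chi_{q-1}.$$
Let $H_0,H_1$ be the two branches in \eqref{eq:D}, and put $p=H_0(\infty)=H_1(0)\in(r,\bC\ell)$.

If $c<p$, every $1$ in the word $\xi_1\cdots\xi_{q-1}$ is preceded in that word by a $0$. If the word ends with $0$, the sum is negative. Otherwise the sum is at most $0$ and $y_{q-1}<r$. In both cases $\delta<0$.

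If $c>p$, every $0$ in the word is preceded by a $1$. If the word is empty or ends with $0$, then $\chi_{q-1}=0$ and $\delta\ge0$. It cannot end with $01$, for then $y_{q-1}\ge H_1^{-1}c=y_1\ge r$, whereas a last point below $c$ lies below $r$. If it ends with $11$, the sum is at least $2$ and $\delta\ge0$. Only the word $1$ remains. So $\delta<0$ exactly when $0<H_1^{-1}c<\bC^{-1}\ell$.

It follows that the sign of $\delta$ changes only where
$$c=\bC^{-1}\ell\quad(n\text{ odd},\ j=\tfrac{n+1}2),\qquad\text{or}\qquad H_1^{-1}c=\bC^{-1}\ell\quad(n\text{ even},\ j=\tfrac n2).$$
Both sides of the equation are M\"obius functions of $\ell$, so it has at most two roots, counted with multiplicity. On the relevant interval the left side runs from $0$ to $\infty$, while the right side stays in a compact part of $(0,\infty)$. Hence there is exactly one root there, and it defines $r_*$.

Finally, the infinite past of a regular parameter is not eventually periodic. So it contains infinitely many letters of each kind, and infinitely many pairs of equal consecutive letters. The pasts of nearby parameters begin with long pieces of it. In each of the three cases, the estimates above then show that $|\delta|$ is unbounded near such a parameter. By Lemma \ref{L:index} and the proof of Theorem \ref{T:entropy}, the derivative of the entropy is infinite there.
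\end{proof}

For example, if $m=n=3$, the two copies of the cardioid span the intervals $[0,\frac{3-\sqrt5}2]$ and $[\frac{1+\sqrt5}2,2]$. Their inner endpoints are the two main division points of the parameter interval in \cite{CKS1}. The entropy is largest at $r_*=\frac{5-\sqrt5}2$.

\subsection{Nakada's continued fractions and open questions}
For Nakada's $\alpha$-continued fractions, the bifurcation set has Hausdorff dimension one \cite{CT1}, and so does the set where the entropy is not locally monotone \cite{CT2}. That family therefore lies outside our setting. Our results identify the feature of $K_\alpha$ behind the contrast observed in \cite{CIT}: its arrows turn monotonically around the tiles of a planar tiling.

Two questions remain. We have proved global monotonicity only for triangle groups, and we do not know whether the second alternative of Theorem \ref{T:entropy} occurs with non-constant entropy. When several cuts move independently, Theorem \ref{T:dim} still applies. One may ask whether the codings of interval exchanges then take the place of Farey words.

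\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L:head}]
Suppose that $\omega_e(w)\ne0$ at the head $w$, which is then a finite vertex. If $y$ is slightly to the right of $x$ and not a cusp, then $e$ is still free, and the $y$-paths of the two adjacent tiles agree with their $x$-paths for a long time. After that, by (E), they stay in a small Euclidean disk about $x$. So the two loops can be chosen to agree outside such a disk. Therefore $\omega_e(w)\neq0$ for all points, other than cusps, of some arc $J$.

Choose $N$ hyperbolic elements of $\Gamma$ with repelling fixed points inside $J$ and with distinct attracting fixed points. Choose a point $\zeta$ which is neither a cusp nor one of these attracting points. Replace the elements by high powers $g_1,\dots,g_N$, so that $g_i^{-1}\zeta\in J$ for each $i$. For the point $\zeta$, each edge $e_i=g_ie$ is then free, and $\omega_{e_i}(g_iw)\ne0$. The vertices $g_iw$ are close to distinct points of $\Sb\setminus\{\zeta\}$, so we may also assume that $g_jw\notin\mathcal N_{e_i}$ for $i\ne j$.

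Let $\rho_i$ be a maximal dual path starting at $g_iw$. It avoids $e_i$, so $\omega_{e_i}\ne0$ along it. It is therefore infinite and contained in $\mathcal N_{e_i}$. In particular it does not use $e_j$ for $j\ne i$.

If $\rho_i$ and $\rho_j$ had a common vertex, then going back along $\rho_j$ we would find $\omega_{e_i}(g_jw)\ne0$, which is false. So the paths $\rho_i$ are pairwise disjoint. They move by bounded steps in the $R_1$-neighbourhoods of asymptotic rays. Hence they all have a vertex in one ball, whose radius does not depend on $N$. This is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:compare}]
Take $\gamma$ generic, so that $x$ lies outside $\Z$ and outside the orbits of $\alpha$, $\alpha'$ and the fixed cuts. Let $t$ be a large good time, with associated element $g_t$. For $\beta\in[\alpha,\alpha']$, let $L(\beta)=n(Q,g_tP)$, computed for the point $x$ and the parameter $\beta$.

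The two paths merge inside $g_t\Q'$. Apply (E) at each tile along the way, and recall that $O$ stays away from the ideal vertices of $\Q'$. We find that the compact edges crossed before the merger lie within a bounded distance of $\gamma[0,t]$. Those crossed by the path of $g_tP$ lie within a bounded distance of $\gamma[t,\infty)$. The bounds do not depend on $t$ or $\beta$. In particular, $L(\beta)=\varrho(\beta)t+o(t)$ for $\beta=\alpha$ and for $\beta=\alpha'$.

Only finitely many tiles are involved, so $L$ is a step function. It can jump only when $\beta=g^{-1}x$ for some $g\in\Gamma$. This $g$ is unique, and just the tiles $gQ_i$ flip. A path which visits them goes on to cross one of the compact edges $ge_\pm$, so there is no jump if $gv_0$ is far from $\gamma[0,t]$.

There are $O(1)$ flips with $gv_0$ near $\gamma(t)$. Each changes $L$ by $O(1)$, because only $O(1)$ compact edges are crossed between that place and the merger. The remaining flips do not affect the path of $g_tP$. They change $L$ by $\Delta_g$ if $g$ is active, and leave it unchanged otherwise. Summing the jumps and dividing by $t$ gives the formula.

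Finally, for all but finitely many active $g$, the geodesic $g^{-1}\gamma$ passes within a uniformly bounded distance of $v_0$ and ends in $(\alpha,\alpha')$. Such geodesics have Liouville measure $O(\alpha'-\alpha)$, so Birkhoff's theorem gives the bound on the number of terms.
\end{proof}

\begin{thebibliography}{CKS2}

\bibitem[AKU]{AKU} A. Abrams, S. Katok, I. Ugarcovici, \emph{Reduction theory for Fuchsian groups with cusps}, arXiv:2507.16958.

\bibitem[AG]{AG} J.-P. Allouche, A. Glen, \emph{Extremal properties of (epi)Sturmian sequences and distribution modulo 1}, Enseign. Math. 56 (2010).

\bibitem[Ar]{Ar} P. Arnoux, \emph{Le codage du flot g\'eod\'esique sur la surface modulaire}, Enseign. Math. 40 (1994).

\bibitem[BiS]{BiS} J. Birman, C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology 24 (1985).

\bibitem[BCK]{BCK} H. Bruin, C. Carminati, C. Kalle, \emph{Matching for generalised $\beta$-transformations}, Indag. Math. 28 (2017).

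\bibitem[BS]{BS} S. Bullett, P. Sentenac, \emph{Ordered orbits of the shift, square roots, and the devil's staircase}, Math. Proc. Cambridge Philos. Soc. 115 (1994).

\bibitem[CCG]{CCG} A. Calder\'on, E. Catsigeras, P. Guiraud, \emph{A spectral decomposition of the attractor of piecewise-contracting maps of the interval}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem[CKS1]{CKS1} K. Calta, C. Kraaikamp, T. A. Schmidt, \emph{Synchronization is full measure for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:1701.04498.

\bibitem[CKS2]{CKS2} K. Calta, C. Kraaikamp, T. A. Schmidt, \emph{Continuity of entropy for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:2303.09708.

\bibitem[CIT]{CIT} C. Carminati, S. Isola, G. Tiozzo, \emph{Continued fractions with $SL(2,\mathbb Z)$-branches: combinatorics and entropy}, arXiv:1312.6845.

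\bibitem[CT1]{CT1} C. Carminati, G. Tiozzo, \emph{A canonical thickening of $\mathbb Q$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[CT2]{CT2} C. Carminati, G. Tiozzo, \emph{Tuning and plateaux for the entropy of $\alpha$-continued fractions}, Nonlinearity 26 (2013).

\bibitem[Ga]{Ga} J. P. Gaiv\~ao, \emph{Hausdorff dimension of the exceptional set of interval piecewise affine contractions}, arXiv:2211.14140.

\bibitem[GGT]{GGT} J.-M. Gambaudo, P. Glendinning, C. Tresser, \emph{The gluing bifurcation I: symbolic dynamics of the closed curves}, Nonlinearity 1 (1988).

\bibitem[KU1]{KU1} S. Katok, I. Ugarcovici, \emph{Structure of attractors for $(a,b)$-continued fraction transformations}, J. Mod. Dyn. 4 (2010).

\bibitem[KU2]{KU2} S. Katok, I. Ugarcovici, \emph{Structure of attractors for boundary maps associated to Fuchsian groups}, Geom. Dedicata 191 (2017).

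\bibitem[KPW]{KPW} R. Kenyon, J. Propp, D. Wilson, \emph{Trees and matchings}, Electron. J. Combin. 7 (2000).

\bibitem[NN]{NN} H. Nakada, R. Natsui, \emph{The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity 21 (2008).

\bibitem[NPR]{NPR} A. Nogueira, B. Pires, R. Rosales, \emph{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems 38 (2018).

\end{thebibliography}

\end{document}
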